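\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Sharper Bound for the Quartic Weyl Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real quadratic irrational $\alpha$ satisfies
\[\sum_{n\le N}e(\alpha n^4)\ll_{\ep,\alpha}N^{61/74+\ep}\]
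for all $\ep>0$. The previous exponent, due to Heath-Brown, was $5/6$. The new bound is unconditional, and it persists when arbitrary quadratic and linear terms are added to the phase. We follow Heath-Brown's $AB$-process by a two-dimensional $A^3B$-process, arranged so that it needs only bounds for Gowers norms to prime power moduli.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=\exp(2\pi ix)$ and $e_q(x)=e(x/q)$. Our subject is the sum
\[S_4(\alpha,N)=\sum_{n\le N}e(\alpha n^4).\]
For a real algebraic irrational $\alpha$, Weyl's method \cite{Weyl} and Roth's theorem give the bound $O(N^{7/8+\ep})$. Heath-Brown \cite{HB4} replaced $7/8$ by $5/6$ when $\alpha$ is quadratic. Flores Galiote \cite{FG} has extended that saving to binary quartic forms, but to our knowledge the exponent $5/6$ has not been lowered. We shall reduce it by $1/111$, to $61/74=0.8243\ldots$.

\begin{theorem}\label{T1}
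Let $\alpha$ be a real quadratic irrational, and let $\ep>0$. Then
\[\sum_{n\le N}e(\alpha n^4+\beta n^2+\gamma n)\ll_{\ep,\alpha}N^{61/74+\ep}\]
uniformly for $\beta,\gamma\in\R$. In particular $S_4(\alpha,N)\ll_{\ep,\alpha}N^{61/74+\ep}$.
\end{theorem}

As in \cite{HB3} and \cite{HB4}, the hypothesis on $\alpha$ serves only to supply good approximations $a/q$ with smooth denominators. For such fractions we have the following estimate.

\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. Let $a$ and $q\ge2$ be coprime, and suppose that no prime power dividing $q$ exceeds $Y$. Then
\[\sum_{n\le t}e\Big(\frac{an^4}{q}+\beta n^2+\gamma n\Big)\ll_\ep Y^Cq^{61/148+\ep}\]
for all $t\le q^{1/2}$, all $\beta,\gamma\in\R$ and all $\ep>0$.
\end{theorem}

The exponents are best compared with those for the zeta-function. A bound $\zeta(\frac12+it)\ll t^{\theta+\ep}$ corresponds to the exponent $\frac12+2\theta$ in our problem, so that $5/6$ corresponds to $\theta=1/6$. For square-free smooth moduli, longer van der Corput processes have been developed by Irving \cite{Irv} and by Wu and Xi \cite{WX}. Irving's $ABA^3B$-process gives $\theta=27/164$ for Dirichlet $L$-functions, which would suggest $34/41=0.8292\ldots$ here. However, the denominators available to us are not known to be nearly square-free. This is the reason for the $abc$-conjecture in \cite{HB3}. (For short character sums to general smooth moduli see Cochrane, Granville and Zheng \cite{CGZ}.) Our exponent corresponds to $\theta=6/37$, which Haneke \cite{Han} obtained for the zeta-function by means of two-dimensional exponential sums.

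Our first two steps are those of \cite{HB4}. They lead to a sum of complete cubic sums, taken over the shift and the dual variable. Heath-Brown bounds each term separately, whereas we find cancellation in the double sum. The usual $A^3B$-process would call for estimates of two-dimensional complete sums for each choice of three short shifts, including the degenerate choices. We avoid this by cutting the modulus into blocks no larger than the ranges of the shifts, and separating the blocks by H\"older's inequality. All averages then become complete, and we are left with a Gowers norm for each prime power. In one variable, Gowers norms of trace functions were estimated by Fouvry, Kowalski and Michel \cite{FKM}. Here we treat primes by Katz's bound for singular sums, and higher powers by computing a log canonical threshold.

Theorem \ref{T1} falls well short of the expected exponent $1/2$. Nor does it reach $17/21$, the value corresponding to Bourgain's $\theta=13/84$ in \cite{Bou}, since we have found no substitute for the Bombieri--Iwaniec method when $q$ is square-free.

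\section{The first $A$-process}

Until the end of Section \ref{Spp} we are concerned with Theorem \ref{T2}, and we denote the sum there by $S$. We put
\[N=q^{1/2},\qquad Z=q^{1/74},\]
and write $U\lesssim V$ if $|U|\ll_\ep Y^Cq^\ep V$ for all $\ep>0$, with some absolute constant $C$. Our task is to show that $|S|^2\lesssim Z^{61}$. An absolute constant $p_0\ge5$ will be fixed in Section \ref{Spp}. We may assume that $Y^{p_0+2}\le Z$, since otherwise the theorem is trivial. Finally we set
\[j(1)=1,\qquad j(f)=\lfloor f/2\rfloor\quad(f\ge2).\]

\begin{lemma}\label{Lfac}
There is a factorization $q=q_1q_2$, with $Z^{24}\le q_1\le YZ^{24}$, and a set $\cG$ of primes dividing $q_2$, with the following properties. All prime factors of $q_2$ exceed $p_0$. If $p\in\cG$ and $p^f\|q_2$ with $f\ge2$, then $p^{j(f)}\mid q_1^2$. Lastly,
\[\prod_{p\in\cG,\;p^f\|q_2}p^{j(f)}\ge Z^{16}.\]
\end{lemma}

\begin{proof}
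Let $q_0\le Y^{p_0}$ be the part of $q$ composed of primes up to $p_0$. For $p^e\|q/q_0$ put $i=0$ if $e=1$, and $i=\lceil e/5\rceil$ otherwise. Write $f=e-i$ and $j=j(f)$. Then
\[i\le j,\qquad e\le4j,\qquad f\le3j,\qquad\text{and}\quad j\le2i\ \text{ if }f\ge2.\]
(For $e\le5$ this is checked directly, and for $e\ge6$ one uses $(4e-9)/10\le j\le2e/5$.) The product of all the $p^j$ is therefore at least $(q/q_0)^{1/4}\ge Z^{16}$, and we can choose $\cG$ with $Z^{16}\le\prod_{\cG}p^j\le YZ^{16}$. It follows that
\[q_0\prod_{\cG}p^i\le Z^{24}\qquad\text{and}\qquad\prod_{\cG}p^f\le Y^3Z^{48}\le q/Z^{24}.\]
To form $q_1$, multiply $q_0\prod_{\cG}p^i$ by prime powers $p^e\|q/q_0$ with $p\notin\cG$ until the product first reaches $Z^{24}$.
\end{proof}

Let $P$ be the product of the primes $p\in\cG$ with $p^2\mid q_2$, so that $P\mid q_1$. Given a positive integer $g\le N$ and a divisor $k$ of $q_2/(q_2,g^4)$, we define
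\[r=\frac{q_2}{k(q_2,g^4)},\quad M=\frac Ng,\quad H=\frac{N}{q_1gk},\quad A=\frac{8ag^4}{(q_2,g^4)},\quad c=(q_1k)^2.\]
Note that $(A,r)=1$. Let $P_0$ be the product of those $p\mid P$ with $p^2\mid r$. For real $\theta_1,\theta_2,\theta_3$ we put
\[\Sigma=\sum_{\substack{h\ne0\\(h,r)=1}}\;\sum_{(m,P_0)=1}e^{-2\pi(h^2/H^2+m^2/M^2)}e_r\big(A(hm^3+ch^3m)\big)e(\theta_1h+\theta_2hm+\theta_3m).\]

\begin{lemma}\label{LA}
We have $|S|^2\lesssim Z^{61}+q_1\sup|\Sigma|$, the supremum being over $g$, $k$ and the $\theta_i$.
\end{lemma}

\begin{proof}
Write the variable of summation as $gn$, where every prime factor of $g$ divides $P$, and $(n,P)=1$. There are $O(q^\ep)$ such $g\le N$, and for each of them $n$ lies in an interval $J\subseteq[1,M]$. We have
\[1_J(n)=e^{-\pi n^2/M^2}\int_0^1\Big(\sum_{m\in J}e^{\pi m^2/M^2}e(-m\theta)\Big)e(n\theta)\,d\theta,\]
and the inner sum is $O(\min(M,\|\theta\|^{-1}))$. It therefore suffices to estimate $\sum_{n\in\Z}z_n$, where
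\[z_n=1_{(n,P)=1}\,e^{-\pi n^2/M^2}e(ag^4n^4/q+\beta'n^2+\gamma'n)\]
with arbitrary real $\beta',\gamma'$. Cauchy's inequality over the residue classes modulo $2q_1$ gives
\[\Big|\sum_nz_n\Big|^2\le2q_1\sum_{h,m\in\Z}z_{m+q_1h}\overline{z_{m-q_1h}}.\]
The terms with $h=0$ contribute $O(q_1M)\lesssim Z^{61}$. For the others we note that $(m\pm q_1h,P)=(m,P)$ and
\[(m+q_1h)^4-(m-q_1h)^4=8q_1(hm^3+q_1^2h^3m).\]
We sort them according to $k=(h,q_2/(q_2,g^4))$, and replace $h$ by $kh$. Finally we expand the condition $(m,P/P_0)=1$ in additive characters. The coefficients have $\ell^1$-norm at most $2^{\omega(P)}\lesssim1$, and each resulting sum has the shape $\Sigma$.
\end{proof}

\section{The $B$-process}\label{SB}

We apply Poisson summation to $m$, with modulus $r$. On writing $L=r/M$ this yields
\begin{equation}\label{Pois}
\Sigma=\frac{M}{\sqrt{2r}}\sum_{h\ne0}\sum_{l\in\Z}W(h,l)e(\theta_1h)F(h,l),
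\end{equation}
where
\begin{align*}
W(h,l)&=\exp\Big(-\frac{2\pi h^2}{H^2}-\frac{\pi(l-\sigma h-r\theta_3)^2}{2L^2}\Big),\\
F(h,l)&=1_{(h,r)=1}\,r^{-1/2}\sum_{\substack{x\bmod r\\(x,P_0)=1}}e_r(Ahx^3+\lambda x),\qquad\lambda=l+n_0h+Ach^3.
\end{align*}
Here we have written $r\theta_2=n_0+\sigma$ with $n_0\in\Z$ and $|\sigma|\le\frac12$, and shifted the dual variable by $n_0h$.

For a prime $p\ge5$ we put
\[K_f(u,v)=p^{-f/2}\sum_{x\bmod p^f}e_{p^f}(ux^3+vx),\qquad F_{f,c}(h,l)=1_{p\nmid h}\,K_f(h,l+ch^3).\]
We define $F_{f,c}^{\pm}$ in the same way, but with $x$ restricted to the classes $\pm1,\ldots,\pm(p-1)/2$ modulo $p$, the signs being all plus or all minus respectively. By the Chinese Remainder Theorem, $F$ is a product of factors $F_p$ indexed by the prime powers $p^f\|r$. After a linear substitution in $(h,l)$, invertible modulo $p$, and after multiplying $c$ by a unit, we have
\begin{equation}\label{loc}
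F_p=F_{f,c}\quad(p\nmid P_0),\qquad F_p=F_{f,c}^++F_{f,c}^-\quad(p\mid P_0).
\end{equation}

We recall the $p$-adic stationary phase formula. Let $f\ge2$. The class $x\equiv x_0\pmod p$ contributes nothing to $K_f(u,v)$ unless $p\mid3ux_0^2+v$. If this holds and $p\nmid ux_0$, the class contains a unique $y\in\Z_p$ with $3uy^2+v=0$, and its contribution is
\begin{equation}\label{stat}
\epsilon\,e_{p^f}(uy^3+vy).
\end{equation}
Here $\epsilon$ has modulus $1$ and depends only on $f$ and on $uy$ modulo $p$. In particular $|F^\pm_{f,c}|\le1$ for $f\ge2$. The following bounds are well known.

\begin{lemma}\label{LK}
We have $|K_f(u,v)|\le2\min\{(v,p^f)^{1/2},\;p^{f/6}(u,p^f)^{1/3}\}$.
\end{lemma}

\begin{proof}
We use induction, the case $f=0$ being trivial. If $p$ divides both $u$ and $v$ then $K_f(u,v)=p^{1/2}K_{f-1}(u/p,v/p)$. Suppose it does not. Then $|K_1|\le2$ by Weil's bound. For $f\ge2$ we have $|K_f|\le2$ by (\ref{stat}) if $p\nmid v$. If $p\mid v$ only multiples of $p$ contribute, and $K_f(u,v)=p^{-1/2}K_{f-1}(p^2u,v/p)$. In each case the bound follows.
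\end{proof}

\section{The two-dimensional $A^3B$-process}

For a periodic function $\Phi$ on $\Z^2$ we write $\Delta_\bt\Phi(\x)=\Phi(\x+\bt)\overline{\Phi(\x)}$, and we use $\E$ for an average over a complete period. The Gowers norms \cite{Gow} are given by
\[\|\Phi\|_{U^n}^{2^n}=\E_{\x,\bt_1,\ldots,\bt_n}\Delta_{\bt_1}\cdots\Delta_{\bt_n}\Phi(\x).\]
Thus $\|\Phi\|_{U^2}^4$ is the sum of the fourth powers of the moduli of the Fourier coefficients of $\Phi$.

Suppose that $\Phi$ has period $p^f$. Put $j=j(f)$ and $b=f-j$, so that $b\le2j$. We call $\Phi$ \emph{uniform} if $\Delta_{p^b\bt}\Phi(\x)$ has period $p^j$ in both $\x$ and $\bt$, and
\begin{equation}\label{unif}
\E_\bt\|\Delta_{p^b\bt}\Phi\|_{U^4}^{16}\le C_0j^{10}p^{-2j}.
\end{equation}
Here $C_0$ is an absolute constant, large enough for Lemmas \ref{Lp} and \ref{Lpp} below. Uniformity is preserved by affine substitutions in $\x$ that are invertible modulo $p$.

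The next lemma is independent of what has gone before. In its proof, $X$ takes the place of $q$ in the notation $\lesssim$.

\begin{lemma}\label{Lmain}
Let $\Phi=\prod_{p^f\|r}\Phi_p$, where $\Phi_p$ has period $p^f\le Y$ and $|\Phi_p|\le2$. Suppose that $\Phi_p$ is uniform for each $p$ in a set $\cU$. Let $X,T\ge1$ satisfy
\begin{equation}\label{cond}
T^{13}\le X,\qquad rT^{15}\le X^5,\qquad T^{16}\le\prod_{p\in\cU}p^{j(f)}.
\end{equation}
Then, for any $\bth\in\R^2$ and any product $\cR$ of two intervals of length at most $X$, we have
\[\sum_{\x\in\cR}\Phi(\x)e(\bth\cdot\x)\ll_\ep Y^CX^{2+\ep}T^{-1}\]
with $C$ absolute.
\end{lemma}

\begin{proof}
We discard primes from $\cU$ until $d=\prod_\cU p^j$ lies in $[T^{16}/Y,T^{16}]$. By grouping its prime powers in turn we can, for any $n$, write
\begin{equation}\label{blocks}
d=d_1\cdots d_n,\qquad d_\nu\le YT^{16/n},
\end{equation}
with the $d_\nu$ coprime in pairs.

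Put $T_1=T$, $T_2=T^2$ and $T_3=T^4$. List the numbers $p^b$ for $p\in\cU$, followed by the numbers $p^f$ for the other primes $p\mid r$. Their product is $r/d\le YX^5T^{-31}$. Going through the list in order, we form products $r_1,r_2,r_3,m_1$, passing from each to the next as soon as it reaches $X/T_1$, $X/T_2$, $X/T_3$, $X/T^{12}$ respectively. Let $m_2$ be the product of the entries that remain. Empty products are $1$. Then
\[r_i\le YX/T_i,\qquad m_1,m_2\le YX/T^{12}.\]
Since $\prod_\cU p^b\le d^2\le T^{32}\le X^3T^{-7}$, each $p^b$ divides one of the $r_i$. In particular $d,m_1,m_2$ are coprime in pairs.

For $0\le i\le3$, let $\Phi^{(i)}$ be $\Phi$ with the factors $\Phi_p$ omitted for which $p\notin\cU$ and $p\mid r_1\cdots r_i$. Set
\[G_i=\Delta_{r_1\bt_1}\cdots\Delta_{r_i\bt_i}\Phi^{(i)},\qquad
\mu_i(\bt_1,\ldots,\bt_i)=X^{-2}\sup_{\cR,\bth}\Big|\sum_{\x\in\cR}G_i(\x)e(\bth\cdot\x)\Big|.\]
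We have $G_{i-1}=G'G''$, where $G'\lesssim1$ has period $r_i$ and $\Delta_{r_i\bt_i}G''=G_i$. Replace $\x$ by $\x+r_i\bt$, average over $\bt\in[0,T_i]^2$, and remove $G'$ by Cauchy's inequality. Since $r_iT_i\le YX$, we obtain
\begin{equation}\label{vdC}
\mu_{i-1}^2\lesssim T_i^{-2}\sum_{\bt_i\in[-T_i,T_i]^2}\mu_i\qquad(1\le i\le3).
\end{equation}

For $p\in\cU$ the function $\Delta_{r_1\bt_1}\Delta_{r_2\bt_2}\Delta_{r_3\bt_3}\Phi_p(\x)$ has period $p^j$ in all its variables, because the operators $\Delta$ commute. Let $u_{p,3}(\bt_1,\bt_2,\bt_3)$ be the fourth power of its $U^2$-norm in $\x$, and put $u_{p,i-1}=\E_{\bt_i}u_{p,i}$. One of the $r_i$ is $p^b$ times a unit modulo $p$, and the others are units. Hence $u_{p,0}$ is the left side of (\ref{unif}). We claim that
\begin{equation}\label{claim}
\mu_i\lesssim\prod_{p\in\cU}u_{p,i}^{2^{i-5}}\qquad(0\le i\le3).
\end{equation}
The case $i=0$ gives $\mu_0\lesssim d^{-1/16}\lesssim T^{-1}$, which is the lemma.

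Consider first $i=3$. The function $G_3$ has period $s=dm_1m_2$. Take $n=4$ in (\ref{blocks}). By the Chinese Remainder Theorem, the Fourier coefficient of $G_3$ at $\bxi\pmod s$ has modulus $a_1a_2a_3a_4b_1b_2$. Here $a_\nu$ depends only on $\bxi$ modulo $d_\nu$, and $b_\nu$ only on $\bxi$ modulo $m_\nu$, and
\[\sum_{\bxi\bmod d_\nu}a_\nu^4=\prod_{p\mid d_\nu}u_{p,3},\qquad\sum_{\bxi\bmod m_\nu}b_\nu^2\lesssim1.\]
Thus
\[\sum_{\x\in\cR}G_3(\x)e(\bth\cdot\x)\ll\sum_{\bxi\bmod s}w(\bxi)\,(a_1^4b_1^2)^{1/4}(a_2^4b_1^2)^{1/4}(a_3^4b_2^2)^{1/4}(a_4^4b_2^2)^{1/4},\]
where $w(\bxi)=\prod_{\nu=1}^2\min(X,\|\theta_\nu+\xi_\nu/s\|^{-1})$. The sum of $w(\bxi)$ over any one residue class modulo $d_1m_1$ is
\[\ll\Big(X+\frac{s}{d_1m_1}\log2s\Big)^2\lesssim X^2,\]
since $d_2d_3d_4m_2\le Y^4X$. Therefore $\sum wa_1^4b_1^2\lesssim X^2\prod_{p\mid d_1}u_{p,3}$, and similarly for the other three factors. H\"older's inequality now gives (\ref{claim}) for $i=3$.

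Suppose next that (\ref{claim}) holds for some $i\ge1$. Take $n=2^{5-i}$ in (\ref{blocks}), so that $d_\nu\le YT_i$. By (\ref{vdC}) and H\"older's inequality,
\[\mu_{i-1}^2\lesssim\prod_{\nu=1}^n\Big(T_i^{-2}\sum_{\bt_i\in[-T_i,T_i]^2}\;\prod_{p\mid d_\nu}u_{p,i}\Big)^{1/n}.\]
The summand is non-negative and has period $d_\nu$ in $\bt_i$, so each bracket is $\lesssim\prod_{p\mid d_\nu}u_{p,i-1}$. This proves (\ref{claim}) for $i-1$.
\end{proof}

\section{Complete sums to prime moduli}

We use the following case of a theorem of Katz \cite{Katz}, which rests on Deligne's bound. Let $G$ be a cubic polynomial in $n$ variables over $\F_p$, with $p>3$. If the gradient of its cubic part vanishes on an affine variety of dimension $s$, then $\sum_{x\in\F_p^n}e_p(G(x))\ll_np^{(n+s)/2}$.

\begin{lemma}\label{Lp}
If $p>5$ then $F_{1,c}$ is uniform, for every $c$.
\end{lemma}

\begin{proof}
We must show that $\|F_{1,c}\|_{U^5}^{32}\ll p^{-2}$. Let $\cA$ be the $6$-dimensional space of affine functions of $\omega\in\{0,1\}^5$, regarded as vectors with $32$ coordinates. Its orthogonal complement $\cA^\perp$ has dimension $26$. Since $F_{1,c}$ is real,
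\[\|F_{1,c}\|_{U^5}^{32}=p^{-12}\sum_{h,l\in\cA}\prod_\omega F_{1,c}(h_\omega,l_\omega)
=p^{-22}\sideset{}{'}\sum_{h\in\cA}\;\sum_{x\in\cA^\perp}e_p\Big(\sum_\omega(h_\omega x_\omega^3+ch_\omega^3x_\omega)\Big),\]
where the dash means that no $h_\omega$ is zero. For any $h\in\cA$ over $\overline{\F}_p$, let $s(h)$ be the dimension of the cone
\[\{x\in\cA^\perp:(h_\omega x_\omega^2)_\omega\in\cA\}.\]
By Katz's bound it is enough to prove that
\begin{equation}\label{sh}
\sideset{}{'}\sum_{h\in\cA(\F_p)}p^{s(h)/2}\ll p^7.
\end{equation}

Suppose that $h$ vanishes at exactly $z$ vertices $\omega$, and that the corresponding vectors $(1,\omega)$ have rank $\rho$. The affine function $(h_\omega x_\omega^2)$ vanishes at these vertices too, so it lies in a space of dimension $6-\rho$. It determines the other $32-z$ coordinates of $x$ up to sign. The condition $x\in\cA^\perp$ then confines the remaining $z$ coordinates to a space of dimension $z-\rho$. Hence
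\begin{equation}\label{zr}
s(h)\le6+z-2\rho.
\end{equation}
In particular $s(h)\le6$ in (\ref{sh}). By upper semicontinuity of fibre dimension, the sets $V_n=\{h:s(h)\ge n\}$ are closed cones, defined by equations over $\Z$ that do not depend on $p$.

For $h_\omega=1-\omega_1-\cdots-\omega_5$ we have $z=\rho=5$, so that $s(h)\le1$. Thus $\dim V_2\le5$. Next let $\Pi$ be the space, of codimension $2$ in $\cA$, on which $h$ vanishes at $(0,\ldots,0)$ and $(1,\ldots,1)$. The line through these vertices contains no other vertex, and a plane through them contains at most four vertices. So if $h\in\Pi$ has $\rho\le3$, then $z\le2\rho-2$ and $s(h)\le4$ by (\ref{zr}). The elements of $\Pi$ with $\rho\ge4$ lie in finitely many linear spaces of dimension at most $2$. Hence $\dim(V_5\cap\Pi)\le2$. Every component of $V_5$ contains the origin, and it follows that $\dim V_5\le4$.

The sum (\ref{sh}) is therefore $O(p^6\cdot p^{1/2}+p^5\cdot p^2+p^4\cdot p^3)$, as required.
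\end{proof}

\section{Complete sums to prime power moduli}\label{Spp}

In this section $\omega$ runs over $\{0,1\}^4$. Let $\cX$ be the scheme over $\Z[\frac12]$ whose points consist of $\x,\bt_1,\ldots,\bt_4\in\mathbb{A}^2$ and sixteen further coordinates $y_\omega$, subject to
\[l_\omega=h_\omega y_\omega^2,\qquad h_\omega y_\omega\ \text{invertible},\qquad\text{where }(h_\omega,l_\omega)=\x+\textstyle\sum_i\omega_i\bt_i.\]
It is \'etale over $\mathbb{A}^{10}$, and hence smooth. Put
\[\bg=(g_1,g_2)=\sum_\omega(-1)^{|\omega|}(y_\omega^3,y_\omega).\]
The next lemma says that the log canonical threshold of the ideal $(g_1,g_2)$ is at least $2$.

\begin{lemma}\label{Llct}
For $0<\kappa<2$ the function $|\bg|^{-2\kappa}$ is locally integrable on $\cX(\C)$.
\end{lemma}

\begin{proof}
\emph{Reduction to a single branch.} Near a given point of $\cX(\C)$, each vertex $(h_\omega,l_\omega)$ lies in a small ball $B_\omega\subset(\C^*)^2$, on which we have a holomorphic branch $\Gamma_\omega$ of $((l/h)^{3/2},(l/h)^{1/2})$. For a single branch $\Gamma$ write
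\[\partial^4\Gamma=\sum_\omega(-1)^{|\omega|}\Gamma\Big(\x+\sum_i\omega_i\bt_i\Big).\]
Let $V(\delta)$ be the volume of the set of cubes with vertices in the respective balls $B_\omega$ and with $|\bg|\le\delta$. Identify $\C^2$ with $\R^4$, and majorize the last condition by a constant multiple of
\[e^{-\pi|\bg|^2/\delta^2}=\int_{\R^4}e(\eta\cdot\bg/\delta)e^{-\pi|\eta|^2}d\eta.\]
We apply the Gowers--Cauchy--Schwarz inequality to the sixteen functions $1_{B_\omega}e(\eta\cdot\Gamma_\omega/\delta)$ on $\R^4$, and then H\"older's inequality in $\eta$. This gives
\[V(\delta)\ll\prod_\omega\Big(\int e^{-\pi|\partial^4\Gamma_\omega|^2/\delta^2}\Big)^{1/16},\]
each integral being over the cubes with all their vertices in $B_\omega$. It therefore suffices to show, for each branch $\Gamma$ near a point $\x_0$, and each $\kappa<2$, that $|\partial^4\Gamma|^{-2\kappa}$ is integrable near $(\x_0,0,0,0,0)$. Indeed we then have $V(\delta)\ll\delta^{2\kappa}$ for small enough balls, and $\kappa$ may be taken arbitrarily close to $2$.

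\emph{Reduction to a multilinear form.} Write $D_\bt$ for a directional derivative. As $s\to0$, the maps $s^{-4}\partial^4\Gamma(\x_0+s\x,s\bt_1,\ldots,s\bt_4)$ converge locally uniformly to $D_{\bt_1}\cdots D_{\bt_4}\Gamma(\x_0)$. By Demailly and Koll\'ar \cite[Theorem 0.2]{DK}, the supremum of the $\kappa$ for which $|\cdot|^{-2\kappa}$ is integrable near a given point is lower semicontinuous under such convergence. So it is enough to treat the limit.

Up to a constant factor in each coordinate, $\Gamma$ is the gradient of $\phi=h(l/h)^{3/2}$. By scaling $h$ and $l$ we may suppose that $\x_0=(1,1)$. Put $h=1+w/2$ and $l=h+v$. The terms of degree $5$ in $\phi=\sum_n\binom{3/2}{n}v^nh^{1-n}$ then amount to $-3Q/256$, where
\[Q(w,v)=4w^3v^2+4w^2v^3+3wv^4+v^5.\]
We must show that $|\nabla D_{\bt_1}\cdots D_{\bt_4}Q|^{-2\kappa}$ is locally integrable. By homogeneity, and since $2\kappa<4$, we may restrict each $\bt_i$ to the unit sphere in $\C^2$.

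\emph{Integration over $\bt_4$ and $\bt_3$.} On that sphere $\int|\ell|^{-\kappa}\ll1$ for linear forms $\ell$ of norm $1$. For a $2\times2$ matrix $J$, the singular value decomposition gives $|J\bt|^2\ge2|\det J|\,|t_1't_2'|$ in suitable unitary coordinates $t_1',t_2'$. For a binary quadratic form $G$, whose linear factors normalized to norm $1$ are $\ell_1$ and $\ell_2$, we have $|G|\gg|\operatorname{disc}G|^{1/2}\min_i|\ell_i|$. Hence
\[\int|J\bt|^{-2\kappa}d\bt\ll|\det J|^{-\kappa},\qquad\int|G(\bt)|^{-\kappa}d\bt\ll|\operatorname{disc}G|^{-\kappa/2}.\]
We take $J$ to be the Hessian matrix of the cubic form $D_{\bt_1}D_{\bt_2}Q$ at $\bt_3$, and $G(\bt_3)=\det J$. The discriminant of $G$ is a constant multiple of the discriminant $R(\bt_1,\bt_2)$ of this cubic form. It remains to show that $|R|^{-\kappa/2}$ is integrable.

\emph{Integration over $\bt_2$.} Call a binary quartic form \emph{mild} if it is non-zero and has no root of multiplicity three or more. We claim that $R(\bt_1,\cdot)$ is mild for every $\bt_1\ne0$. Granting this, let $\ell_1,\ldots,\ell_4$ be its linear factors, normalized to norm $1$. Compactness shows that $|R|\gg\min_i|\ell_i(\bt_2)|^2$ uniformly in $\bt_1$, and the required integrability follows.

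We check first that $D_{\bt_1}Q$ is mild. This is clear for $Q_w=v^2(12w^2+8wv+3v^2)$. In the remaining cases we have a multiple of
\[Q_v+(\tau-1)Q_w=v\{8w^3+12\tau w^2v+(4+8\tau)wv^2+(2+3\tau)v^3\}.\]
This has a triple root only if the bracket equals $(2w+\tau v)^3$, which requires $\tau^3=2+3\tau$ and $6\tau^2=4+8\tau$. The first equation gives $\tau=2$ or $-1$, and neither value satisfies the second.

A mild quartic is equivalent over $\C$ to $a_0w^4+6a_2w^2v^2+a_4v^4$, with $a_2\ne0$ or $a_0a_4\ne0$. The discriminant of its derivative in the direction $(s,t)$ is a non-zero constant times
\[4a_0a_2^3s^4+(a_0^2a_4^2-6a_0a_2^2a_4-3a_2^4)s^2t^2+4a_2^3a_4t^4.\]
Being a form in $s^2$ and $t^2$, this is mild unless it is a multiple of $s^4$ or of $t^4$. That would force $a_0a_2a_4=0$, and then the middle coefficient is $a_0^2a_4^2$ or $-3a_2^4$ and is non-zero. This proves the claim.
\end{proof}

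\begin{lemma}\label{Lpp}
There is an absolute constant $p_0$ such that $F^+_{f,c}$ and $F^-_{f,c}$ are uniform whenever $p>p_0$, $f\ge2$ and $p^{j(f)}\mid c$.
\end{lemma}

\begin{proof}
Write $\Phi$ for either function, and $\psi(\x,x)=hx^3+(l+ch^3)x$ for $\x=(h,l)$. By (\ref{stat}), $\Phi$ is supported on a union $\Omega$ of classes modulo $p$, where it equals $\epsilon\,e_{p^f}(\psi(\x,y))$. Here $y=y(\x)$ is a unit at which $\psi(\x,\cdot)$ is stationary. It satisfies $3hy^2+l\equiv0\pmod{p^j}$, and modulo $p^j$ it depends only on $\x$ modulo $p^j$.

Let $\x'=\x+p^b\bt$ and $y'=y(\x')$. Then $y'\equiv y\pmod{p^b}$. Since $2b\ge f$ and $p^j\mid c$, we find that
\[\psi(\x',y')\equiv\psi(\x',y)\equiv\psi(\x,y)+p^b(t_1y^3+t_2y)\pmod{p^f}.\]
The factor $\epsilon$ is the same at $\x$ and $\x'$, whence
\[\Delta_{p^b\bt}\Phi(\x)=1_\Omega(\x)\,e_{p^j}(t_1y^3+t_2y).\]
This has the required periodicity. We now average over $\bt$ and replace $l$ by $-3l$. The left side of (\ref{unif}) is then seen to be at most $p^{-10j}$ times the number of zeros of $\bg$ in $\cX(\Z/p^j\Z)$. Equivalently, it is at most the measure of the set
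\begin{equation}\label{meas}
\{x\in\cX(\Z_p):\ p^j\mid g_1(x),\ p^j\mid g_2(x)\}.
\end{equation}

We estimate this by the argument of Denef \cite{Den}, which is extended to ideals in \cite{VZ}. Fix a log resolution $\pi:\cY\to\cX_\Q$ of the ideal $(g_1,g_2)$. The pull-back of the ideal and the Jacobian of $\pi$ have divisors $\sum N_iE_i$ and $\sum(\nu_i-1)E_i$, where $\bigcup E_i$ has simple normal crossings. By Lemma \ref{Llct} and \cite[Proposition 1.7]{DK} we have $\nu_i\ge2N_i$ for all $i$. Choose $p_0\ge5$ so that these data have good reduction at every $p>p_0$.

Consider a point of $\cY(\F_p)$ lying on exactly $n$ of the divisors, say $E_1,\ldots,E_n$. Its residue disc has coordinates $z\in(p\Z_p)^{10}$ in which
\[\max(|g_1|_p,|g_2|_p)=\prod_{i\le n}|z_i|_p^{N_i},\qquad|\operatorname{Jac}\pi|_p=\prod_{i\le n}|z_i|_p^{\nu_i-1}.\]
The contribution of this disc to the measure of (\ref{meas}) is at most
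\[p^{n-10}\sum_{\substack{v_1,\ldots,v_n\ge1\\\sum N_iv_i\ge j}}p^{-\sum\nu_iv_i}\le p^{n-10}\sum_{v\ge2j}v^{10}p^{-v}\ll p^{n-10}j^{10}p^{-2j}.\]
There are $O(p^{10-n})$ such points for each $n\le10$, and (\ref{unif}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{LA} it suffices to show that $q_1\Sigma\lesssim Z^{61}$. Let $\cU$ consist of the primes dividing $P_0$, together with the primes $p\in\cG$ such that $p\nmid P$ and $p\mid r$. By (\ref{loc}) and Lemmas \ref{Lfac}, \ref{Lp} and \ref{Lpp}, for $p\in\cU$ the factor $F_p$ is uniform or is a sum of two uniform functions. Moreover
\begin{equation}\label{good}
\prod_{p\in\cU,\;p^f\|r}p^{j(f)}\ge Z^{16}r/q_2,
\end{equation}
since in passing from $q_2$ to $r$ no prime loses more from the product in Lemma \ref{Lfac} than it loses from the modulus.

Let $r_0$ be the part of $r$ composed of primes outside $\cU$. We divide the double sum in (\ref{Pois}) according to the value of $\Lambda=(\lambda,r_0)$. Let $\Sigma_\Lambda$ denote one of the resulting $O(q^\ep)$ sums. Our aim is to show that $q_1Mr^{-1/2}\Sigma_\Lambda\lesssim Z^{61}$. Put
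\[D=(gk)^2\Lambda q_2/r,\qquad T=\frac{Z}{YD^{1/2}},\]
and observe that
\begin{equation}\label{size}
q_1Mr^{-1/2}\cdot HL\Lambda^{-1/2}=Nq_2^{1/2}D^{-1/2}\le Z^{62}D^{-1/2}=YTZ^{61}.
\end{equation}

Suppose first that $T\le1$. Lemma \ref{LK} gives $F\lesssim\min(\Lambda^{1/2},r^{1/6})$. For each $h$ the variable $l$ lies in a single class modulo $\Lambda$, so that
\[\Sigma_\Lambda\lesssim H(L\Lambda^{-1/2}+r^{1/6}).\]
The first term is satisfactory, by (\ref{size}). So is the second, because $q_2/r\le g^4k$ and hence
\[q_1MHr^{-1/3}=\frac{N^2}{g^2kr^{1/3}}\le N^2q_2^{-1/3}\lesssim Z^{58}.\]

Now suppose that $T>1$. Then $r>1$, so the condition $h\ne0$ is redundant. Let $X=\min(H,L)$. Since $L=Ngr/(q_1q_2)$, we have
\[X/\Lambda\ge\frac{N}{q_1D}\ge\frac{Z^{13}}{YD}.\]
Together with $r\le Z^{50}$ and (\ref{good}), this shows that (\ref{cond}) holds with $X/\Lambda$ in place of $X$.

The condition $\Lambda\mid\lambda$ confines $(h,l)$ to $\Lambda$ residue classes modulo $\Lambda$. In each class write $(h,l)=\x_0+\Lambda\x$. This substitution preserves uniformity at the primes of $\cU$, which do not divide $\Lambda$. By Lemma \ref{LK}, the function $\Lambda^{-1/2}1_{(\lambda,r_0)=\Lambda}F$ of $\x$ is a sum of $2^{\omega(P_0)}$ functions to which Lemma \ref{Lmain} applies. For any rectangle $\cR$ with sides at most $X$ we therefore have
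\[\sum_{\substack{(h,l)\in\cR\\(\lambda,r_0)=\Lambda}}e(\theta_1h)F(h,l)\lesssim\Lambda^{3/2}\frac{(X/\Lambda)^2}{T}=\frac{X^2}{\Lambda^{1/2}T}.\]

Cover the plane by squares of side $X$. Since $|\sigma|\le\frac12$, we have
\[\partial_h^m\partial_l^nW\ll X^{-m-n}W^{1/2}\qquad(0\le m,n\le1),\]
and the maxima of $W^{1/2}$ on the squares have sum $O(HL/X^2)$. Partial summation on each square gives $\Sigma_\Lambda\lesssim HL\Lambda^{-1/2}T^{-1}$. In view of (\ref{size}), this completes the proof.
\end{proof}

\section{Deduction of Theorem \ref{T1}}

The approximations we need are due to Heath-Brown \cite[Theorem 3]{HB3}; see also \cite[Theorem 3]{HB4}. We include the argument, since we must bound prime powers and not merely primes.

\begin{lemma}\label{Lapp}
Let $\alpha$ be a real quadratic irrational, and let $\ep>0$. For each $Q\ge2$ there are coprime integers $a,q$ with
\[Q\le q\ll_{\ep,\alpha}Q,\qquad|\alpha-a/q|\ll_\alpha q^{-2},\]
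such that every prime power dividing $q$ is $O_{\ep,\alpha}(q^\ep)$.
\end{lemma}

\begin{proof}
Write $\alpha=(u+v\sqrt d)/w$ with integers $u,v,w,d$. Let $\eta>2$ be a unit of norm $1$ in $\Z[\sqrt d]$, and put $\eta^n=x_n+y_n\sqrt d$. Let $a/q$ be $(uy_n+vx_n)/(wy_n)$ in its lowest terms. Since $(x_n,y_n)=1$, we have $q\asymp_\alpha\eta^n$ and $|\alpha-a/q|\ll_\alpha\eta^{-2n}$. Fix $n_1$ with $\varphi(n_1)\le\ep n_1/3$, and take $n$ to be the least positive multiple of $n_1$ for which $q\ge Q$. Then $q\ll_{\ep,\alpha}Q$ and $\varphi(n)\le\ep n/3$.

Suppose that $p\mid y_n$, and let $m$ be the least positive integer with $p\mid y_m$, so that $m\mid n$. The congruence $y_{\ell m}\equiv\ell x_m^{\ell-1}y_m\pmod{y_m^3}$, applied with one prime $\ell$ at a time, shows that $v_p(y_n)=v_p(y_m)+v_p(n/m)$. Moreover
\[y_m=y_1\prod_{1<k\mid m}\Psi_k,\]
where $\Psi_k$ is the homogeneous $k$-th cyclotomic polynomial evaluated at $(\eta,\eta^{-1})$. It is a rational integer dividing $y_k$, and $|\Psi_k|\le(2\eta)^{\varphi(k)}$. By the minimality of $m$, the only factor divisible by $p$ is $\Psi_m$, or $y_1$ if $m=1$. Since $q\mid wy_n$, each prime power dividing $q$ is at most
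\[|w|\,ny_1(2\eta)^{\varphi(n)}\ll_{\ep,\alpha}q^\ep.\qedhere\]
\end{proof}

Apply Lemma \ref{Lapp} with $Q=N^2$, where we may assume that $N\ge2$. Then $N^4|\alpha-a/q|\ll_\alpha1$, so the factor $e((\alpha-a/q)n^4)$ can be removed by partial summation. Theorem \ref{T2}, with $Y\ll_{\ep,\alpha}q^\ep$, now bounds the sum in Theorem \ref{T1} by
\[O_{\ep,\alpha}\big(q^{61/148+(C+1)\ep}\big)=O_{\ep,\alpha}\big(N^{61/74+2(C+1)\ep}\big).\]
As $C$ is absolute and $\ep$ is arbitrary, Theorem \ref{T1} follows.

\end{document}
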